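# Cuspidal theta lifts modulo ℓ via Schur orthogonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trias proved that, for a type I dual pair and a prime ℓ dividing neither pro-order, the first-occurrence theta lift of a cuspidal representation commutes with reduction modulo ℓ and remains irreducible and cuspidal. We give a short, self-contained proof. A cancellation in the building shows that the constant in Schur's orthogonality relation is an ℓ-adic unit. A single matrix coefficient then gives an integral idempotent whose image is the theta lift in both characteristics.

## 1. Introduction

### 1.1. The theorem

Let $F$ be a non-archimedean local field of characteristic different from $2$ and residue characteristic $p$. Let $\ell\ne p$ be a prime, and put
$$K=\overline{\mathbb Q}_\ell,\qquad \mathcal O=\overline{\mathbb Z}_\ell,\qquad k=\mathcal O/\mathfrak m=\overline{\mathbb F}_\ell .$$
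All representations are smooth. Fix a nontrivial character $\psi:F\to\mathcal O^\times$. Let $(H_1,H_2)$ be a type I dual pair in $\mathrm{Sp}(W)$, with fixed splittings of the metaplectic cover over $H_1$ and $H_2$. For $R=K$ or $k$, the Weil representation $\omega_R$ is then a representation of $H_1\times H_2$.

Let $\pi$ be an irreducible admissible $R$-representation of $H_1$. The largest $\pi$-isotypic quotient of $\omega_R$ is its quotient by the common kernel of all $H_1$-maps $\omega_R\to\pi$. It has the form $\pi\otimes\Theta(\pi)$, and this defines the representation $\Theta(\pi)$ of $H_2$.

An irreducible representation is *cuspidal* if it is admissible and its matrix coefficients have compact support. This is the usual notion for these groups; see [V1, II.2.7–2.8] and [T1, §7].

A *lattice* in an admissible $K$-representation $V$ is a stable $\mathcal O$-submodule $L$ such that, for every compact open subgroup $U$, the module $L^U$ is generated by a $K$-basis of $V^U$. Such an $L$ is free, because averaging over shrinking open pro-$p$ subgroups splits it into finite free pieces. Its *reduction* is $L/\mathfrak mL$.

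**Theorem 1.** *Suppose that $\ell$ does not divide the pro-order of $H_1$. Let $\Pi_1$ be an irreducible cuspidal $K$-representation of $H_1$.*

*(a) $\Pi_1$ has a lattice, unique up to scaling. Its reduction $\pi_1=r_\ell(\Pi_1)$ is irreducible and cuspidal.*

*(b) If $\Theta(\Pi_1)$ is admissible, it has a lattice whose reduction is isomorphic to $\Theta(\pi_1)$.*

*(c) Suppose also that $\ell$ does not divide the pro-order of $H_2$ and that $\Theta(\Pi_1)$ is irreducible and cuspidal. Then $\Theta(\pi_1)\simeq r_\ell(\Theta(\Pi_1))$, and this representation is irreducible and cuspidal.*

Part (c) is the main theorem of Trias [T1, Theorem 8.2], with the same hypotheses. In particular, $p=2$, positive characteristic and quaternionic pairs are allowed. Part (b) corresponds to [T1, Proposition 8.1], which is stated up to semisimplification. The other theorem in the introduction of [T1], the modular Stone–von Neumann theorem, is proved in §5.

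### 1.2. Previous work

The only earlier proof of (c) that I know is the one in [T1, §§7–8]. It uses:

1. projectivity and injectivity of cuspidal representations modulo a banal prime, meaning one that does not divide the pro-order (Vignéras [V2]);
2. irreducibility of the reduction of a cuspidal representation, deduced from item 1 by Dat, Helm, Kurinczuk and Moss [DHKM, Proposition 4.15];
3. a block decomposition over $\mathcal O$, constructed in the integral Bernstein centre;
4. descent of the Weil representation to a finite extension of $\mathbb Z_\ell$ [T2], followed by a lattice criterion from [V1];
5. the Brauer–Nesbitt principle for $p$-adic groups [V1].

The shortest proof of item 1 that I know is Meyer's [M], which rests on the support projection theorem of Meyer and Solleveld [MS1, Theorem 2.12]. Droschl [D] has since proved lifting theorems for classical groups, and Howe duality for symplectic–orthogonal and unitary pairs at strongly banal primes. His work takes item 2 as its starting point.

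### 1.3. What is new

The contribution is the proof, which uses none of items 1–5. There are two simplifications.

* In [T1], the formal degree is shown to be a unit using projectivity and irreducibility modulo $\ell$. We prove this first, by a computation in characteristic zero. Irreducibility and uniqueness of the lattice can then be read off from Schur's relation.
* We replace the central idempotent by the idempotent of a single matrix coefficient. It cuts out $\Theta$ itself, integrally, as a direct summand of a module of $\mathcal O$-valued functions. Gaussian elimination shows that this summand is a lattice, so no descent is needed.

Several ideas are borrowed. Lemma 2 is a special case of results of [MS1] and [BKV], and Meyer [M] applied this identity to cuspidal representations. We prove the case we need directly, by a cancellation of the kind used in [BKV] and [BCM]. For connected groups, formula (4) below is the Schneider–Stuhler formula for the formal degree [SS, §III.4]. Corollary 5 follows the model of characters of defect zero for finite groups [Se, §16.4].

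We assume Schur's lemma, the identity $\pi^{\vee\vee}=\pi$ for admissible $\pi$, the classical Weil representation in characteristic zero, and the Bruhat–Tits structure theory stated in §2.

## 2. A cancellation in the building

In §§2–3, $G$ is $H_1$ or $H_2$, the prime $\ell$ does not divide its pro-order, and $\Pi$ is an irreducible cuspidal $K$-representation of $G$.

The group $G$ is unimodular. Give one compact open subgroup volume $1$. Then the volume of every compact open subgroup is a rational number and a unit in $\mathcal O$. All our integrals are finite sums, and integration over $\mathcal O$ commutes with extension of scalars to $K$ or $k$.

Write $e_U$ for averaging over a compact open subgroup $U$. If $(v_i)$ is a basis of $\Pi^U$, there are $\lambda_i\in\Pi^\vee$ with
$$e_Uw=\sum_i\lambda_i(w)v_i,\qquad \lambda_i(v_i)=1. \tag{1}$$

Let $G^\circ$ be the group of rational points of the identity component. The index $[G:G^\circ]$ is a power of $2$. If it is not $1$, then $-1\in G$ has order $2$, so $\ell\neq2$. Thus $[G:G^\circ]\in\mathcal O^\times$.

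The centre of $G^\circ$ is compact. Indeed, it has a common eigenvector in $\Pi^U$ for small $U$, so it lies in the support of a matrix coefficient.

We use the following standard facts [SS, §§I.1–I.2]; see also [MS2, §3.2, Proposition 5.2 and Theorem 5.5]. They involve neither representations nor $\ell$.

**The building.** The building of $G^\circ$ is partitioned into facets. There are finitely many $G^\circ$-orbits of facets, and their stabilisers $G^\circ_\sigma$ are compact and open. Any two facets lie in an apartment. An apartment is a Euclidean space cut into facets by a locally finite family of hyperplanes, the walls. Its open facets, the chambers, are products of open simplices. The segment $[x,y]$ is the same in all apartments containing $x$ and $y$.

**Congruence subgroups.** For each integer $r\geq0$ and point $x$ of the building there is a compact open subgroup $U_x=U_x^{(r)}$ of $G^\circ$, with these properties.

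* **(U1)** $U_x$ depends only on the facet $\sigma$ containing $x$; call it $U_\sigma$. We have $gU_\sigma g^{-1}=U_{g\sigma}$ for $g\in G^\circ$, and $U_\sigma\subset U_\tau$ if $\sigma$ is a face of $\tau$.
* **(U2)** For fixed $x$, the groups $U_x^{(r)}$ form a neighbourhood basis of $1$.
* **(U3)** For $x$ in a given apartment, and any choice of positive roots,
$$U_x=Z^{(r)}\prod_{a>0}U_{a,x}\prod_{a<0}U_{a,x}.$$
Here $a$ runs over the non-divisible roots, and $Z^{(r)}$ is independent of $x$. The subgroup $U_{a,x}$ depends only on $a(x)$ and increases with it.

It follows that
$$U_z\subset U_yU_x\qquad\text{for }z\in[x,y]. \tag{2}$$
To see this, choose the positive roots so that $a(y)\ge a(x)$ for $a>0$. The first two factors of $U_z$ in (U3) then lie in $U_y$, and the last lies in $U_x$.

Put $e_\sigma=e_{U_\sigma}$.

**Lemma 2.** *Let $x$ be a point of a chamber, and let $u\in\Pi$ be fixed by $U_x$. Then*
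$$u=\sum_\sigma(-1)^{\dim\sigma}e_\sigma u,$$
*where the sum is over all facets and has finitely many nonzero terms.*

*Proof.* By (1) and cuspidality, the function $g\mapsto e_{g\sigma}u=ge_\sigma g^{-1}u$ on $G^\circ$ has compact support. So each of the finitely many orbits contributes finitely many nonzero terms.

For each facet $\sigma$ choose a point $y\in\sigma$. Since $x$ lies on no wall, the points $(1-t)y+tx$ for small $t>0$ lie in a single chamber $C(\sigma)$, which has $\sigma$ as a face. By (U1) and (2),
$$U_\sigma\subset U_{C(\sigma)}\subset U_\sigma U_x .$$
Thus every coset $U_\sigma g$ in $U_{C(\sigma)}$ has a representative fixing $u$. Hence $e_\sigma u=e_{C(\sigma)}u$.

It remains to show, for each chamber $C$, that
$$\sum_{\sigma:\,C(\sigma)=C}(-1)^{\dim\sigma}=\begin{cases}1&\text{if }x\in C,\\0&\text{otherwise.}\end{cases}$$
Work in an apartment containing $C$ and $x$.

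Suppose first that $C$ is a simplex. Its faces correspond to the nonempty sets $I$ of its vertices. The barycentric coordinates of $x$ with respect to $C$ are nonzero and sum to $1$. So the vertices at which the coordinate of $x$ is negative form a proper subset $N$, which is empty exactly when $x\in C$.

Moving from the face $I$ towards $x$ enters $C$ exactly when the coordinates of $x$ outside $I$ are positive, that is, when $I\supset N$. The sum is therefore
$$\sum_{I\supset N,\ I\ne\varnothing}(-1)^{|I|-1}.$$
This is $1$ if $N$ is empty and $0$ otherwise. If $C$ is a product of simplices, the sum is the product of the corresponding sums for the factors. ∎

## 3. Schur's constant is a unit

**Lemma 3.** *Let $Y$ be a locally compact totally disconnected space, and let $N\subset C_c^\infty(Y,K)$ be a finite-dimensional subspace. Then $N_{\mathcal O}=N\cap C_c^\infty(Y,\mathcal O)$ is generated over $\mathcal O$ by a basis of $N$.*

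*Proof.* A nonzero $f\in N$ takes finitely many values. Dividing by a value of largest absolute value, we may assume that $f\in N_{\mathcal O}$ and $f(y)=1$ for some $y$. Then $N_{\mathcal O}=\mathcal Of\oplus N'_{\mathcal O}$, where $N'=\{h\in N:h(y)=0\}$. Induct on the dimension. ∎

**Proposition 4.** *The representation $\Pi$ has a lattice, and there is a unit $c\in\mathcal O^\times$ such that*
$$\int_G\lambda(g^{-1}w)\,gv\,dg=c\,\lambda(v)\,w\qquad(v,w\in\Pi,\ \lambda\in\Pi^\vee). \tag{3}$$

*Proof.* The left side is $G$-equivariant in $w$, so by Schur's lemma it equals $b(v,\lambda)w$ for a scalar $b(v,\lambda)$. The bilinear form $b$ is $G$-invariant, by unimodularity. Schur's lemma again gives $b(v,\lambda)=c\lambda(v)$ for some $c\in K$.

*Step 1: $c\in\mathcal O$.* Fix $\lambda\ne0$. Sending $w$ to the function $g\mapsto\lambda(gw)$ embeds $\Pi$ in $C_c^\infty(G,K)$. By Lemma 3,
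$$L=\{w\in\Pi:\lambda(gw)\in\mathcal O\text{ for all }g\in G\}$$
is a lattice. Rescaling a nonzero vector as in that lemma, and then translating it, gives $v\in L$ with $\lambda(v)=1$. Put $w=v$ in (3) and apply $\lambda$:
$$c=\int_G\lambda(g^{-1}v)\lambda(gv)\,dg\in\mathcal O.$$

*Step 2: $c$ is invertible in $\mathcal O$.* By (1) and (3),
$$\int_G ge_Ug^{-1}w\,dg=c\,(\dim\Pi^U)\,w .$$
Fix $w\ne0$, a point $x$ of a chamber, and representatives $h$ of $G/G^\circ$. By (U2), choose $r$ so that $U_x$ fixes every $h^{-1}w$. Let $\Sigma$ be a set of representatives of the $G^\circ$-orbits of facets. Summing Lemma 2 orbit by orbit gives
$$h^{-1}w=\sum_{\sigma\in\Sigma}\frac{(-1)^{\dim\sigma}}{\operatorname{vol}(G^\circ_\sigma)}\int_{G^\circ}ge_\sigma g^{-1}h^{-1}w\,dg .$$
Apply $h$ and sum over $h$. The integrals combine into integrals over $G$, and we obtain
$$[G:G^\circ]=c\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}\frac{\dim\Pi^{U_\sigma}}{\operatorname{vol}(G^\circ_\sigma)} . \tag{4}$$
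The left side is a unit and the sum lies in $\mathcal O$. So $c$ is a unit. ∎

For a lattice $L$ in $\Pi$, put $L^\vee=\{\lambda\in\Pi^\vee:\lambda(L)\subset\mathcal O\}$.

**Corollary 5.** *A lattice $L$ in $\Pi$ is unique up to scaling. Its reduction $\pi$ is irreducible and cuspidal, and satisfies (3) with the nonzero constant $c\bmod\mathfrak m$.*

*Proof.* For each compact open $U$ we have $L=L^U\oplus(1-e_U)L$, with $L^U$ free of rank $\dim\Pi^U$. Hence $\pi$ is nonzero and admissible, and every smooth linear form on $\pi$ is the reduction of an element of $L^\vee$. So the matrix coefficients of $\pi$ have compact support, and (3) reduces to the same identity for $\pi$.

Let $v\in L\smallsetminus\mathfrak mL$, and choose $U$ fixing $v$. In a basis of $L^U$, some coordinate of $v$ is a unit. Thus $\lambda(v)=1$ for some $\lambda\in L^\vee$. As $c$ is a unit, (3) writes every $w\in L$ as an $\mathcal O$-linear combination of translates of $v$. Therefore
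$$L=\mathcal O[G]\,v\qquad\text{for every }v\in L\smallsetminus\mathfrak mL .$$
In particular, every nonzero vector generates $\pi$, so $\pi$ is irreducible.

Any other lattice $L'$ can be scaled so that $v\in L'\smallsetminus\mathfrak mL'$. Then $L'=\mathcal O[G]v=L$. ∎

## 4. The theta lift is the image of an idempotent

Corollary 5 for $G=H_1$ is Theorem 1(a).

Now let $(R,\pi)$ be either $(K,\Pi_1)$ or $(k,\pi_1)$. In both cases (3) holds, with $c\ne0$ in $R$. Choose $v\in\pi$ and $\lambda\in\pi^\vee$ with $\lambda(v)=1$. On any $R$-representation of $H_1$, define an operator $E$ by
$$Es=\int_{H_1}\varphi(g)\,gs\,dg,\qquad \varphi(g)=c^{-1}\lambda(g^{-1}v).$$

**Lemma 6.** *The operator $E$ is idempotent, and $E\omega_R\simeq\Theta(\pi)$ as representations of $H_2$.*

*Proof.* Interchanging $v$ and $w$ in (3) gives $Ew=\lambda(w)v$ for $w\in\pi$. In particular $Ev=v$, so
$$(\varphi*\varphi)(g)=c^{-1}\int_{H_1}\varphi(h)\,\lambda(g^{-1}hv)\,dh=c^{-1}\lambda(g^{-1}Ev)=\varphi(g).$$
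Thus $E^2=E$.

The quotient map $q:\omega_R\to\pi\otimes\Theta(\pi)$ commutes with $E$ and with $H_2$. It therefore maps $E\omega_R$ onto $v\otimes\Theta(\pi)$, equivariantly for $H_2$.

To prove that this map is injective, let $s=Es\ne0$. Choose any linear form $\eta$ on $\omega_R$ with $\eta(s)\neq0$. For $t\in\omega_R$, define a linear form $f(t)$ on $\pi^\vee$ by
$$f(t)(\mu)=c^{-1}\int_{H_1}\mu(g^{-1}v)\,\eta(gt)\,dg .$$
Unimodularity gives $f(ht)(h\mu)=f(t)(\mu)$ for $h\in H_1$. So $f(t)$ is smooth, and $f$ is an $H_1$-map $\omega_R\to\pi^{\vee\vee}=\pi$. Since $f(s)(\lambda)=\eta(Es)\ne0$, we have $q(s)\ne0$. ∎

**Proof of Theorem 1(b) and (c).** Realise the Weil representation in the Schrödinger model, on functions on a Lagrangian $Y$. The module $S=C_c^\infty(Y,\mathcal O)$ is stable under $H_1\times H_2$, and
$$S\otimes_{\mathcal O}K=\omega_K,\qquad S\otimes_{\mathcal O}k=\omega_k . \tag{5}$$
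We check this directly from the definitions in §5.2.

Let $L$ be a lattice in $\Pi_1$, and choose $v\in L$ and $\lambda\in L^\vee$ with $\lambda(v)=1$. Since $c$ is a unit, $\varphi$ takes values in $\mathcal O$. Its reduction is the corresponding function for $\pi_1$. So $E$ is an idempotent endomorphism of $S$ commuting with $H_2$.

Put $\Lambda=ES$. The decomposition $S=\Lambda\oplus(1-E)S$ is preserved by extension of scalars. Hence (5) and Lemma 6 give
$$\Lambda\otimes K=E\omega_K\simeq\Theta(\Pi_1),\qquad \Lambda\otimes k=E\omega_k\simeq\Theta(\pi_1).$$
For every compact open $U\subset H_2$,
$$\Lambda^U=(E\omega_K)^U\cap C_c^\infty(Y,\mathcal O).$$
If $\Theta(\Pi_1)$ is admissible, Lemma 3 shows that $\Lambda$ is a lattice in it. This proves (b).

Under the hypotheses of (c), apply Corollary 5 to $G=H_2$, $\Pi=\Theta(\Pi_1)$ and the lattice $\Lambda$. Its reduction $\Theta(\pi_1)$ is $r_\ell(\Theta(\Pi_1))$, and is irreducible and cuspidal. ∎

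## 5. The Heisenberg and Weil representations

This section is independent of §§2–4. It constructs $\omega_k$ and verifies (5), so that no result is imported from [T1].

### 5.1. Stone–von Neumann

In this subsection $F$ may also be finite of odd characteristic, and $R$ is any field with a nontrivial character $\psi:F\to R^\times$.

The Heisenberg group is $\mathcal H=W\times F$, with product
$$(w,t)(w',t')=(w+w',\,t+t'+\tfrac12\langle w,w'\rangle).$$
Choose a symplectic basis, giving $W=X\oplus Y$ with $X\simeq Y\simeq F^m$. The Schrödinger representation on $C_c^\infty(Y,R)$ is
$$\rho(x+y,t)f(y')=\psi\big(t+\langle y',x\rangle+\tfrac12\langle y,x\rangle\big)f(y'+y).$$

The next statement contains [T1, Theorem 1.1]. The proof is the classical eigenspace argument of Clifford and Mackey.

**Proposition 7.** *Up to isomorphism, $\rho$ is the unique irreducible $R$-representation of $\mathcal H$ with central character $\psi$. Its endomorphisms are scalars.*

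*Proof.* If $F$ is local, put $X_0=\mathfrak c^{\oplus m}$ and $Y_0=\mathcal O_F^{\oplus m}$, where $\mathfrak c$ is the largest fractional ideal in $\ker\psi$. If $F$ is finite, put $X_0=X$ and $Y_0=0$. Let $A=X_0\oplus Y_0$. The character $\chi_w=\psi(\langle\,\cdot\,,w\rangle)$ of $A$ is trivial exactly when $w\in A$.

Every representation of $A$ is a direct sum of eigenspaces for the $\chi_w$. Indeed, if $F$ is local with uniformiser $\varpi$, the elements $w\in\varpi^{-n}A/A$ give $|A/\varpi^nA|$ distinct characters of $A/\varpi^nA$. So the group algebra of this quotient is a product of copies of $R$. If $F$ is finite, use $|W/A|=|A|$ instead.

Let $V$ be a representation of $\mathcal H$ with central character $\psi$. On $V$ we have
$$(a,0)(w,0)=\psi(\langle a,w\rangle)\,(w,0)(a,0).$$
Hence $x+y\mapsto(x,0)(y,0)$ defines an action of $A$ on $V$. If $V_0$ is its space of fixed vectors, the same relation shows that its $\chi_w$-eigenspace is $(w,0)V_0$. Thus
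$$V=\bigoplus_{w\in W/A}(w,0)V_0 .$$
An element $(x+y,t)\in A\times F$ acts on $V_0$ by the scalar $\psi(t-\frac12\langle x,y\rangle)$. So $V$ is compactly induced from $V_0$ and is determined up to isomorphism by $\dim V_0$.

The same decomposition holds for subrepresentations, and each line in $V_0$ generates a subrepresentation meeting $V_0$ in that line. So $V$ is irreducible exactly when $\dim V_0=1$. In that case its endomorphisms are scalars, since they preserve the generating line $V_0$.

For $V=\rho$, the space $V_0$ is spanned by the characteristic function of $Y_0$. ∎

### 5.2. Verification of (5)

Return to the setting of §1. The reduction of $\psi$ is nontrivial, because its values are $p$-power roots of unity. For $R=K$ or $k$, consider the group of pairs
$$(g,M)\in\mathrm{Sp}(W)\times\mathrm{GL}(C_c^\infty(Y,R))\quad\text{with}\quad M\rho(w,t)M^{-1}=\rho(gw,t)\ \text{ for all }(w,t). \tag{6}$$
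Let $\mathrm{Mp}_R$ be its derived group. By definition, $\omega_R$ is the action of $\mathrm{Mp}_R$ through $M$. For $R=K\simeq\mathbb C$, these are the classical metaplectic double cover and its smooth Weil representation [MVW, Chapter 2].

The group $\mathrm{Sp}(W)$ is generated by the Siegel Levi subgroup, the Siegel unipotent radical, and an element exchanging $X$ and $Y$. For these generators, the standard solutions of (6) [MVW, Chapter 2, II.6] are, up to scalars,
$$f\mapsto f\circ a^{-1},\qquad f\mapsto(\psi\circ Q)f,\qquad f\mapsto\int_Y\psi(B(\,\cdot\,,y))f(y)\,dy .$$
Here $a\in\mathrm{GL}(Y)$, $Q$ is a quadratic form, $B$ is a nondegenerate symmetric bilinear form, and $\operatorname{vol}(Y_0)=1$.

All three operators are automorphisms of $S=C_c^\infty(Y,\mathcal O)$. For the last, note that its square is a power of $p$ times $f(y)\mapsto f(-y)$. Thus (6) has a solution $M_g\in\mathrm{GL}_{\mathcal O}(S)$ for every $g$.

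By Proposition 7, all solutions over $R$ are scalar multiples of $M_g\otimes1$. Scalars cancel in commutators, so $\mathrm{Mp}_R$ is generated by the commutators of the pairs $(g,M_g\otimes1)$. Therefore $\mathrm{Mp}_K$ preserves $S$, and reduction maps $\mathrm{Mp}_K$ onto $\mathrm{Mp}_k$, compatibly with the projections to $\mathrm{Sp}(W)$. This is the canonical map through which $\omega_k$ is a representation of the metaplectic cover, and it is an isomorphism if $\ell\ne2$. This proves (5). ∎
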